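\documentclass[a4paper,10pt]{article}
\usepackage[textwidth=17cm,textheight=23.5cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A_\epsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\ph}{\varphi}
\newcommand{\ue}{u_\epsilon}
\newcommand{\ua}{\overline u}
\newcommand{\ub}{\underline u}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf The game for a doubly nonlinear parabolic equation:\\ all exponents, rough domains and growth at infinity}
\author{Claude}
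\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Teso, Fuertes Mor\'an and Rossi proved that the values of a two-player game converge to the solution of $|\partial_tu|^{p-2}\partial_tu=\Delta_pu$ when $p>2$, in bounded domains with a uniform exterior ball and in $\Rd$ for exponentially decaying data. We extend the game to all $1<p<\infty$. We prove convergence in every bounded domain if $p>d$, and under a Wiener condition on the exterior if $p\le d$. The usual Wiener criterion characterizes solvability, but for $2<p<d$ it does not imply convergence of the game. In $\Rd$ we prove uniqueness and convergence of the whole family without decay. For $p>3$ the oscillation of the datum on unit balls may grow like $|x|^{2/(p-2)}$. For every $p>2$ and $d\ge2$, both uniqueness and convergence fail for some data of polynomial growth.
\end{abstract}

\tableofcontents

\section{Introduction}

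This paper concerns the approximation by games of the equation
\begin{equation}\label{eq}
|\partial_tu|^{p-2}\partial_tu=\Delta_pu,\qquad \Delta_pu=\nabla\cdot(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty .
\end{equation}
For $p>2$, del Teso, Fuertes Mor\'an and Rossi \cite{DFR} found an asymptotic mean value formula (AMVF) for \eqref{eq}, and a game whose value $\ue$ solves the corresponding dynamic programming principle (DPP). They proved that $\ue$ converges to the viscosity solution in bounded domains with the uniform exterior ball condition \cite[Theorems 2.8 and 2.9]{DFR}. In $\Rd$, for bounded H\"older data, they obtained convergent subsequences, and convergence of the whole family when $|u_0|\le Ce^{-|x|}$ \cite[Theorem 2.10]{DFR}. They left uniqueness in $\Rd$ open.

We examine how far these hypotheses can be removed. The contributions are the following.
\begin{enumerate}[label=(\roman*)]
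\item We construct an AMVF and a game for the singular range $1<p<2$.
\item For all $p>1$ we prove convergence in bounded domains whose exterior satisfies a Wiener condition. If $p>d$, no condition on the domain is needed.
\item We show that Wiener regularity is necessary and sufficient for convergence if the game is stopped slightly before the boundary. For the unmodified game it is not sufficient when $2<p<d$.
\item In $\Rd$ we prove uniqueness and full convergence for all bounded uniformly continuous data. For $p>2$ we treat all bounded continuous data, as well as unbounded data with an explicit growth rate.
\item For every $p>2$ and $d\ge2$ we exhibit data of polynomial growth for which the solution is not unique and the game values do not converge.
\end{enumerate}
The questions that we do not settle are listed in Remark \ref{open}.

\subsection{Heuristic description}

Put $\alpha=\frac{p-2}{p-1}$ and $\Delta_p^Nu=|\nabla u|^{2-p}\Delta_pu$. With signed powers, \eqref{eq} reads $\partial_tu=|\nabla u|^\alpha(\Delta_p^Nu)^{1-\alpha}$. For $p>2$ the function $a^\alpha b^{1-\alpha}$ of $a,b>0$ is an infimum of linear functions, and this is the basis of \cite{DFR,DR}. For $p<2$ it is a supremum of linear functions in which $a$ has a negative coefficient. Since $\inf_{B_r(x)}\ph-\ph(x)\sim-r|\nabla\ph(x)|$, such a term can be realized as a move of the opponent.

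In the game for $p>2$ a player can choose the size of the step. Near a small obstacle he can take a large step exactly where the fourth order error of the mean value formula favours him. The gain accumulates over many scales, and allows him to avoid some sets of positive capacity.

Finally, a perturbation of size one of a stationary solution $h$ diffuses with coefficient $|\nabla h|^{p-2}$. If $|\nabla h|\sim|x|^\kappa$ and $\kappa(p-2)>2$, the perturbation can come in from infinity in finite time. This explains the exponent $2/(p-2)$.

\subsection{Comments on related literature}

Viscosity solutions of \eqref{eq} for $p\geq2$ were studied by Hynd and Lindgren \cite{HL16,HL}. The game in \cite{DFR} builds on the elliptic game of del Teso and Rossi \cite{DR}, who point out that their method does not apply for $p<2$. Both use the mean value operator of \cite{MPR}. For $p<2$ we replace that operator by one with orthogonal noise, an idea of Peres and Sheffield \cite{PS}; see also \cite{KMP,Lew}.

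For tug-of-war with noise and a fixed step, every domain is regular for the game when $p>d$ \cite{PS}. Sufficient conditions for $p\le d$ appear in \cite{Heino,Lew,PS}. We pass to the limit by the method of Barles and Souganidis \cite{BS}, and we treat the singularity for $p<2$ as in \cite{IS,OS}. Our counterexample in a bounded domain uses the observation of Crandall and Zhang \cite{CZ} that radial $p$-superharmonic poles can be superposed when $p>2$.

For uniformly continuous data, comparison in $\Rd$ follows by the classical arguments of \cite{GGIS,IS}, and we claim no novelty for that step. Those arguments do not cover the data of Theorem \ref{T-space}(b). The growth $|x|^{p/(p-2)}$ that appears there also occurs for $\partial_tu=\Delta_pu$, where it is the threshold for existence \cite{DH}.

\section{Preliminaries and main results}

We write $p'=p/(p-1)$, $\tau=\epsilon^2/2$ for $\epsilon\in(0,1)$, $\jp x=(1+|x|^2)^{1/2}$, and $(a)^s=|a|^{s-1}a$. Balls are open. A set $E$ is \emph{thick} at $x_0$ if
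\[
\sum_{j\ge1}\Big(2^{j(d-p)}\operatorname{cap}_p\big(E\cap B_{2^{-j}}(x_0),B_{2^{1-j}}(x_0)\big)\Big)^{\frac1{p-1}}=\infty .
\]
A bounded open set is \emph{Wiener regular} if its complement is thick at each boundary point. This holds if and only if the $p$-harmonic Perron solutions attain all continuous boundary data \cite{HKM,KM}.

We use three known results. In the first one, the last assertion is due to Gariepy and Ziemer \cite{GZ}. The others follow from weak comparison, monotonicity and the interior H\"older estimate.

\begin{thm}\label{ell}
Let $U$ be bounded and open, and let $f$ be Lipschitz. The weak solution $w_f\in f+W_0^{1,p}(U)$ of $-\Delta_pw=1$ is bounded and continuous in $U$. It is nondecreasing in $f$, and $w_f\ge f$ if $f$ is convex. If the $f_j$ are uniformly bounded and $f_j\to f$ in $W^{1,p}(U)$, then $w_{f_j}\to w_f$ locally uniformly. If $\Rd\setminus U$ is thick at $x_0\in\partial U$, then $w_f(x)\to f(x_0)$ as $x\to x_0$.
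\end{thm}

\begin{thm}[{\cite[Theorem 1]{HL}}]\label{lip}
Let $p\ge2$ and $Q_R=B_R(x_0)\times(t_0-R^{p'},t_0]$. A viscosity solution of \eqref{eq} in a neighbourhood of $\overline{Q_{2R}}$ satisfies, in $Q_{R/2}$,
\[
|u(x,t)-u(y,s)|\le C(d,p)R^{-1}\|u\|_{L^\infty(Q_{2R})}\big(|x-y|+|t-s|^{1/p'}\big).
\]
\end{thm}

\begin{thm}[\cite{Ar}]\label{aron}
Let $p>2$. For each integer $N\ge1$ there is a $p$-harmonic function $h_N\in C^1(\R^2)$ that is smooth with $\nabla h_N\ne0$ outside the origin, and is positively homogeneous of degree $1+\kappa_N$. Here $\kappa_N>0$ is given by
\begin{equation}\label{kN}
\frac{p\kappa_N+1}{\kappa_N^2}=(p-1)\frac{2N+1}{N^2}.
\end{equation}
\end{thm}

The case $0<\alpha<1$ of the next lemma is from \cite{DFR,DR}.

\begin{lem}\label{num}
Let $a>0$, $b\in\R$ and $f(c)=\alpha c^{1-\alpha}a+(1-\alpha)c^{-\alpha}b$. Then $a^\alpha b_+^{1-\alpha}$ equals $(\inf_{c>0}f)_+$ if $0<\alpha<1$, and equals $\sup_{c>0}f$ if $\alpha<0$.
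\end{lem}
\begin{proof}
We have $f'(c)=\alpha(1-\alpha)c^{-\alpha-1}(ca-b)$. Take $c=b/a$ if $b>0$, and let $c\to0$ otherwise.
\end{proof}

\subsection{AMVF for $1<p<\infty$}

For $p\ge2$ we use the operator of \cite{DFR} without change. Let $\beta=\frac{p-2}{p+d}$, $\gamma=\sqrt{2(p+d)}$, and
\begin{gather*}
m=\epsilon^{\frac{2(p-1)}{3p-4}},\qquad I_\epsilon=[m,\epsilon^{-2+\frac2p}],\qquad r_c=\epsilon^2c^{1-\alpha},\qquad\rho_c=\epsilon c^{-\alpha/2},\\
M_\rho[\ph](x)=\frac\beta2\Big(\sup_{B_{\gamma\rho}(x)}\ph+\inf_{B_{\gamma\rho}(x)}\ph\Big)+(1-\beta)\fint_{B_{\gamma\rho}(x)}\ph .
\end{gather*}
Note that $r_c=c\rho_c^2$ and $\rho_m=m$. The operator is
\begin{equation}\label{A1}
\begin{split}
\A[\ph](x)={}&\frac12\max\Big[\inf_{c\in I_\epsilon}\Big\{\alpha\sup_{B_{r_c}(x)}\ph+(1-\alpha)M_{\rho_c}[\ph](x)\Big\},\ph(x)\Big]\\
&+\frac12\min\Big[\sup_{c\in I_\epsilon}\Big\{\alpha\inf_{B_{r_c}(x)}\ph+(1-\alpha)M_{\rho_c}[\ph](x)\Big\},\ph(x)\Big].
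\end{split}
\end{equation}
For $p=2$ it reduces to $\frac12(\ph+M_\epsilon[\ph])$.

For $1<p<2$, where $\alpha<0$, fix a countable dense subset $\Sigma=-\Sigma$ of the unit sphere, and put instead
\begin{gather*}
I_\epsilon=\mathbb Q\cap(0,|\log\epsilon|],\qquad r_c=-2\alpha\epsilon^2c^{1-\alpha},\qquad\rho_c^2=2(1-\alpha)\epsilon^2c^{-\alpha},\\
\xi_e(z)=\sqrt{2(p-1)}\,e+\sqrt{2(d+2)}\,\big(z-(z\cdot e)e\big),\\
M_\rho[\ph](x)=\frac12\Big(\sup_{e\in\Sigma}+\inf_{e\in\Sigma}\Big)\fint_{B_1}\ph\big(x+\rho\,\xi_e(z)\big)\,dz .
\end{gather*}
The new operator is
\begin{equation}\label{A2}
\A[\ph](x)=\frac14\sup_{c\in I_\epsilon}\Big\{\inf_{B_{r_c}(x)}\ph+M_{\rho_c}[\ph](x)\Big\}+\frac14\inf_{c\in I_\epsilon}\Big\{\sup_{B_{r_c}(x)}\ph+M_{\rho_c}[\ph](x)\Big\}.
\end{equation}

Write $F(\ph)=(\Delta_p\ph)^{1/(p-1)}$, and fix an even integer $n>\max\{2,p'\}$. Then $F(K|x|^n)=C_0K|x|^{n-p'}$ with $C_0>0$, and we use this formula at $x=0$ as well. A $C^2$ function $\ph(x,t)$ is \emph{admissible} at $(x_0,t_0)$ if $p\ge2$, or if $\nabla\ph(x_0,t_0)\ne0$, or if $\ph=K|x-x_0|^n+\psi(t)$ with $K\in\R$. Viscosity solutions are defined with these test functions; see Appendix \ref{app}.

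\begin{thm}\label{T-amv}
Let $1<p<\infty$, let $\ph$ be admissible at $(x_0,t_0)$, and let $(x_\epsilon,t_\epsilon)\to(x_0,t_0)$. Then
\[
\A[\ph(\cdot,t_\epsilon-\tau)](x_\epsilon)=\ph(x_\epsilon,t_\epsilon)+\tau\big(F(\ph)-\partial_t\ph\big)(x_0,t_0)+o(\epsilon^2).
\]
\end{thm}

\subsection{DPP in bounded domains}

Let $\Omega\subseteq\Rd$ be open. Let $g\in C(\Rd\times[0,\infty))$, and extend it by $g(x,t)=g(x,0)$ for $t<0$. We consider the problem
\begin{equation}\label{P}
u\text{ solves \eqref{eq} in }\Omega\times(0,\infty),\qquad u=g\text{ on }(\Omega\times\{0\})\cup(\partial\Omega\times[0,\infty)),
\end{equation}
with $u\in C(\overline\Omega\times[0,\infty))$, and the DPP
\begin{equation}\label{DPP}
\ue(x,t)=\A[\ue(\cdot,t-\tau)](x)\ \text{ in }\Omega\times(0,\infty),\qquad\ue=g\ \text{ elsewhere}.
\end{equation}
Compatible time-independent data, as in \cite{DFR}, are a special case. In the next two theorems $\Omega$ is a bounded open set, and an interval if $d=1$.

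\begin{thm}\label{T-bdd}
Let $1<p<\infty$. Assume either that $p>d$, or that $\Rd\setminus\overline\Omega$ is thick at every point of $\partial\Omega$. Then \eqref{P} has a unique solution $u$, and $\ue\to u$ uniformly in $\overline\Omega\times[0,T]$ for every $T$.
\end{thm}

Exterior cones and exterior corkscrews give thickness. It is natural to ask whether $\Rd\setminus\overline\Omega$ can be replaced by $\Rd\setminus\Omega$. The answer depends on the stopping rule. Let $\Omega_j$ be the interior of the union of the closed dyadic cubes of side $2^{-j}$ contained in $\Omega$.

\begin{thm}\label{T-wiener}
Let $1<p<\infty$. There is a function $j(\epsilon)\to\infty$, depending only on $d$ and $p$, such that the following are equivalent for every $\Omega$:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Omega$ is Wiener regular;
\item problem \eqref{P} has a solution for every $g$;
\item for every $g$, the solutions of the DPP posed in $\Omega_{j(\epsilon)}$ converge to a solution of \eqref{P}, locally uniformly in $\overline\Omega\times[0,\infty)$.
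\end{enumerate}
\end{thm}

\begin{thm}\label{T-cantor}
Let $2<p<d$. There are a bounded Wiener regular domain $\Omega=B_2\setminus\K$, with $\K\subset B_1$ compact and nonempty, a datum $g$ equal to $\min\{t,1\}$ on $\K\times[0,\infty)$, and a sequence $\epsilon_i\to0$, such that $u_{\epsilon_i}\to0$ locally uniformly in $\Omega\times[0,\infty)$. In particular, $\ue$ does not converge to the solution of \eqref{P}.
\end{thm}

\subsection{Game theoretical interpretation}

A token starts at $(x_0,t_0)\in\Omega\times(0,\infty)$. Each round lowers the time by $\tau$. When the position leaves $\Omega\times(0,\infty)$, Player II pays Player I the value of $g$ there. For $1<p<2$, a round at $x$ goes as follows.
\begin{enumerate}[label=(\Roman*)]
\item A fair coin selects a player, who chooses $c\in I_\epsilon$.
\item With probability $1/2$, his opponent moves the token to any point of $B_{r_c}(x)$.
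\item Otherwise a new fair coin selects a player, who chooses $e\in\Sigma$. The token moves to $x+\rho_c\xi_e(z)$, with $z$ uniform in $B_1$.
\end{enumerate}
For $p\ge2$ the rules are those of \cite{DFR}. The player selected by a fair coin either leaves the token in place or lets his opponent choose $c$. In the latter case he moves the token within $B_{r_c}(x)$ with probability $\alpha$. With probability $1-\alpha$, a round of tug-of-war with noise, as described by $M_{\rho_c}$, is played.

\begin{thm}\label{T-game}
For every $1<p<\infty$, every open $\Omega\subseteq\Rd$ and every $g$, the game has a value, and this value is the solution $\ue$ of \eqref{DPP}.
\end{thm}

Thus all our statements about $\ue$ are statements about game values.

\subsection{DPP in $\Rd$}

Now let $\Omega=\Rd$ and $u_0=g(\cdot,0)$. Boundedness and polynomial growth of solutions are understood on each strip $\Rd\times[0,T]$. We measure the size of the datum by
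\begin{equation}\label{G}
\osc_{B_1(x)}u_0\le C\jp x^\kappa\qquad\text{for all }x\in\Rd .
\end{equation}

\begin{thm}\label{T-space}
\begin{enumerate}[label=\rm(\alph*)]
\item Let $1<p<\infty$, and let $u_0$ be bounded and uniformly continuous. Then \eqref{P} has a unique bounded solution $u$, and $\ue\to u$ uniformly in $\Rd\times[0,T]$ for every $T$.
\item Let $p>2$, and let $u_0\in C(\Rd)$ satisfy \eqref{G} with
\[
0\le\kappa\le\frac2{p-2}\qquad\text{and}\qquad\kappa<p-1 .
\]
Then \eqref{P} has a unique solution $u$ of polynomial growth, and $\ue\to u$ locally uniformly in $\Rd\times[0,\infty)$.
\end{enumerate}
\end{thm}

Part (b) covers every bounded continuous datum and every uniformly continuous datum. Its second restriction is redundant for $p>3$.

\begin{thm}\label{T-non}
Let $p>2$ and $d\ge2$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\kappa_N>2/(p-2)$, then \eqref{P} with $u_0=h_N(x_1,x_2)$ has more than one solution of polynomial growth.
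\item Let $\kappa$ be the smallest $\kappa_N$ that exceeds $2/(p-2)$. There are a continuous $u_0$ satisfying \eqref{G} and a point $(x_0,t_0)$ such that $\ue(x_0,t_0)$ has no limit as $\epsilon\to0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{open}
For $p>3$, the solution with datum $h_N$ is therefore unique if and only if $\kappa_N\le2/(p-2)$. By \eqref{kN}, $\kappa_1-2/(p-2)$ is positive for $p>p_*=(10+2\sqrt{13})/3$ and tends to $0$ as $p\to p_*$. Hence there is no fixed $\delta>0$ for which $2/(p-2)$ can be replaced by $2/(p-2)+\delta$ in Theorem \ref{T-space}(b), either for uniqueness or for convergence.

For a given $p$, we do not decide the exponents that lie between the range of Theorem \ref{T-space}(b) and the exponent of Theorem \ref{T-non}(b). We also do not know whether Theorem \ref{T-cantor} holds for $p=d\geq3$, or whether uniform continuity can be dropped for $p<2$. The function $j(\epsilon)$ in Theorem \ref{T-wiener} is not explicit.
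\end{rem}

\section{Asymptotic expansions}

For $p\ge2$ and $|e|\le1$, consider the linear operator
\[
T_{\rho,e}\ph(x)=\frac\beta2\big(\ph(x+\gamma\rho e)+\ph(x-\gamma\rho e)\big)+(1-\beta)\fint_{B_{\gamma\rho}(x)}\ph-\ph(x).
\]
By Taylor's formula, $T_{\rho,e}\ph=\rho^2(\Delta+(p-2)\partial_e^2)\ph+o(\rho^2)$. If $\ph$ is continuous and attains its maximum and minimum over $\overline B_{\gamma\rho}(x)$ at $x+\gamma\rho e^+$ and $x+\gamma\rho e^-$, then
\begin{equation}\label{sand}
T_{\rho,e^-}\ph(x)\le M_\rho[\ph](x)-\ph(x)\le T_{\rho,e^+}\ph(x).
\end{equation}
If $\nabla\ph\ne0$ in the closed ball, then $\pm e^\pm$ is the direction of $\nabla\ph$ at the corresponding extremum point. We also rewrite \eqref{A1} as
\begin{equation}\label{Q}
2(\A[\ph]-\ph)=\Big(\inf_{c\in I_\epsilon}Q_c[\ph]\Big)_+-\Big(\inf_{c\in I_\epsilon}Q_c[-\ph]\Big)_+,\qquad
Q_c[\ph]=\alpha\Big(\sup_{B_{r_c}}\ph-\ph\Big)+(1-\alpha)\big(M_{\rho_c}[\ph]-\ph\big).
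\end{equation}

\begin{proof}[Proof of Theorem \ref{T-amv}]
By Taylor's formula in time, it suffices to show that $(\A[\ph]-\ph)/\tau\to F(\ph)(x_0,t_0)$ along points that tend to $(x_0,t_0)$. All radii tend to $0$ uniformly in $c\in I_\epsilon$.

\emph{Step 1: the operator $M_\rho$.} For every $p$,
\begin{equation}\label{M}
|M_\rho[\ph]-\ph|\le C\rho^2\|D^2\ph\|_\infty,\qquad M_\rho[\ph]-\ph=\rho^2\big(\Delta_p^N\ph+o(1)\big),
\end{equation}
where the second formula holds locally uniformly in $\{\nabla\ph\ne0\}$. For $p\ge2$ this follows from \eqref{sand}. For $p<2$, the average in the definition of $M_\rho$ equals
\[
\ph+\sqrt{2(p-1)}\,\rho\,\partial_e\ph+\rho^2(\Delta+(p-2)\partial_e^2)\ph+o(\rho^2),
\]
uniformly in $e$. The supremum and the infimum of the first order term cancel. Moreover, nearly optimal directions tend to $\pm\nabla\ph/|\nabla\ph|$. This gives \eqref{M}.

\emph{Step 2: nonvanishing gradient.} Let $a=|\nabla\ph(x_0,t_0)|>0$, $b=\Delta_p^N\ph(x_0,t_0)$ and $0<\delta<a$. For small $\epsilon$ and all $c\in I_\epsilon$, the quotients $(\sup_{B_{r_c}}\ph-\ph)/r_c$ and $(\ph-\inf_{B_{r_c}}\ph)/r_c$ are within $\delta$ of $a$, and $(M_{\rho_c}[\ph]-\ph)/\rho_c^2$ is within $\delta$ of $b$. The sets $I_\epsilon$ increase to a dense subset of $(0,\infty)$. Apply Lemma \ref{num} to $a\pm\delta$ and $\pm b\pm\delta$, and let $\delta\to0$. The two halves of $(\A[\ph]-\ph)/\tau$ converge to $a^\alpha b_+^{1-\alpha}$ and $-a^\alpha(-b)_+^{1-\alpha}$, whose sum is $F(\ph)$. The case $p=2$ is immediate, whether or not the gradient vanishes.

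\emph{Step 3: vanishing gradient, $p>2$.} By \eqref{Q} and \eqref{M}, for every $c\in I_\epsilon$,
\begin{equation}\label{crude}
|\A[\ph]-\ph|(x)\le C\epsilon^2\Big(c^{1-\alpha}\sup_{B_{r_c}(x)}|\nabla\ph|+c^{-\alpha}\sup_{B_{\gamma\rho_c}(x)}|D^2\ph|\Big).
\end{equation}
Divide by $\tau$, let $\epsilon\to0$, and then let $c\to\infty$.

\emph{Step 4: vanishing gradient, $p<2$.} Since $\A[K\ph]=K\A[\ph]$ for $K\in\R$, we may take $\ph=|x|^n$. By convexity $M_\rho[\ph]\ge\ph$, so the infimum over $c$ in \eqref{A2} equals $2\ph(x)$. The supremum over $c$ is at least $2\ph(x)$. If $|x|\ge\sqrt\epsilon$, then $\ph(x)-\inf_{B_{r_c}(x)}\ph\ge r_c|x|^{n-1}$, and the supremum exceeds $2\ph(x)$ by at most
\[
2\epsilon^2\sup_{c>0}\big\{\alpha c^{1-\alpha}|x|^{n-1}+(1-\alpha)c^{-\alpha}C|x|^{n-2}\big\}=C'\epsilon^2|x|^{n-p'}.
\]
If $|x|\le\sqrt\epsilon$, the excess is at most $C\epsilon^2|\log\epsilon|^{-\alpha}\epsilon^{(n-2)/2}$. Both bounds are $o(\epsilon^2)$ as $x\to0$ and $\epsilon\to0$.
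\end{proof}

\section{Dynamic Programming Principle in bounded domains}

\subsection{Properties of solutions to the DPP}\label{props}

The operator $\A$ is monotone. It commutes with adding constants and with multiplying by real numbers. The value $\A[\ph](x)$ depends only on $\ph$ in a ball of radius $o(1)$ about $x$.

It also preserves locally bounded Borel functions. Indeed, suprema over open balls are lower semicontinuous in the centre and radius, and for $p<2$ the remaining extrema are countable. For $p>2$, the function $Q_c[\ph](x)$ is Borel in $(x,c)$, and for fixed $x$ it has only countably many discontinuities in $c$. Hence, for Borel $f$, the set $\{(x,c):Q_c[\ph](x)<f(x)\}$ has $\sigma$-compact sections. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}, such a set has a Borel projection and a Borel selection.

Induction over time steps now shows that \eqref{DPP} has a unique solution, which is locally bounded and Borel in $x$. The same induction gives the comparison principle for the DPP. Put
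\[
\ua(x,t)=\limsup_{\epsilon\to0,\ (y,s)\to(x,t)}\ue(y,s),\qquad\ub(x,t)=\liminf_{\epsilon\to0,\ (y,s)\to(x,t)}\ue(y,s).
\]

\begin{lem}\label{relax}
Let $\Omega\subseteq\Rd$ be open, and assume that the $\ue$ are locally uniformly bounded. Then $\ua$ satisfies the subsolution inequality at every point of $\Omega\times(0,\infty)$, and at every point where $\ua>g$. Moreover $\ua(\cdot,0)\le g(\cdot,0)$. The symmetric statements hold for $\ub$. The same is true if $\ue$ has data $g_\epsilon$ that converge locally uniformly to $g$.
\end{lem}
\begin{proof}
Let $\ua-\ph$ have a local maximum at such a point $(x_0,t_0)$, with $\ph$ admissible. Adding $|x-x_0|^n+(t-t_0)^2$ to $\ph$, we make the maximum strict. Along a subsequence there are points $(x_\epsilon,t_\epsilon)\to(x_0,t_0)$ that maximize $\ue-\ph$ in a fixed neighbourhood up to an error $\epsilon^3$, with $\ue(x_\epsilon,t_\epsilon)\to\ua(x_0,t_0)$. In both cases these points eventually lie in $\Omega\times(0,\infty)$. The DPP gives
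\[
\ph(x_\epsilon,t_\epsilon)\le\A[\ph(\cdot,t_\epsilon-\tau)](x_\epsilon)+\epsilon^3,
\]
and Theorem \ref{T-amv} yields $\partial_t\ph\le F(\ph)$.

Suppose that $\ua(x_0,0)>g(x_0,0)+\eta$ with $\eta>0$. Choose $r$ so that $g\le g(x_0,0)+\eta/4$ in $\overline B_r(x_0)\times[-r,r]$. Take $K$ large, then $L>C_0Kr^{n-p'}$ large, and maximize $\ua-K|x-x_0|^n-Lt$ over $\overline B_r(x_0)\times[-\eta/(2L),r]$. Since $\ua=g$ for $t<0$, the maximum is attained at an interior point with $t\ge0$ and $\ua>g$. The subsolution inequality there contradicts the choice of $L$.
\end{proof}

\subsection{Convergence as $\epsilon\to0^+$}

For $p>d$ we need a barrier that works for all step sizes at once.

\begin{lem}\label{point}
Let $p>d\ge2$, $0<b<\min\{\frac{p-d}{p-1},\frac2{d+1}\}$ and $R\ge1$. For $\delta>0$, put $w(x)=\delta+|x|^b$ if $x\ne0$, and $w(0)=0$. There is $c_0>0$, independent of $\delta$, such that $\A[w]\le w-c_0\epsilon^2$ in $B_R\setminus\{0\}$ for all small $\epsilon$.
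\end{lem}
\begin{proof}
Let $|x|=1$, $0<\theta\le1$ and $\pi_k=\prod_{j=2}^{2k-1}(1-b/j)$. The binomial series gives
\[
\frac{(1+\theta)^b+(1-\theta)^b}2-1=-b(1-b)\sum_{k\ge1}\pi_k\frac{\theta^{2k}}{2k}.
\]
By Poisson's formula, $\fint_{\partial B_s(x)}|y|^{-d}=(1-s^2)^{-1}$ for $s<1$. Jensen's inequality then gives $\fint_{\partial B_s(x)}|y|^{b-2}\le(1-s^2)^{-1}$. Since $\Delta|y|^b=b(b+d-2)|y|^{b-2}$, integration in the radius yields
\[
\fint_{B_\theta(x)}|y|^b\,dy-1\le b(b+d-2)\sum_{k\ge1}\frac{d}{(2k+d-2)(2k+d)}\,\frac{\theta^{2k}}{2k}\le\frac{b(b+d-2)}{d+2}\sum_{k\ge1}\pi_k\frac{\theta^{2k}}{2k}.
\]
Here we used $\frac d{2k+d-2}=\prod_{j=2}^{2k-1}(1-\frac1{j+d-1})\le\pi_k$. Combining the two formulas and rescaling, we get
\[
M_\rho[w](x)-w(x)\le-c_1\rho^2|x|^{b-2}\quad\text{if }\gamma\rho\le|x|,\qquad c_1=b\big(p-d-(p-1)b\big)>0 .
\]
If $\gamma\rho>|x|$, the ball contains the origin. Then $M_\rho[w](x)\le(1-\beta/2)(\delta+(2\gamma\rho)^b)\le w(x)-\beta\delta/4$ for small $\rho$.

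We have $\sup_{B_r(x)}w-w(x)\le\min\{r^b,b|x|^{b-1}r\}$ and $r_m=m\rho_m^2$. Hence $Q_m[w]\le0$ in both cases when $\epsilon$ is small. On the other hand, for small $\epsilon$ and every $c\in I_\epsilon$,
\[
Q_c[-w]\ge\alpha bR^{b-1}r_c+(1-\alpha)c_1R^{b-2}\rho_c^2 .
\]
Since $\max\{r_c,\rho_c^2\}\ge\epsilon^2$, the lemma follows from \eqref{Q}.
\end{proof}

For $p\le d$ we argue with the limit equation.

\begin{lem}\label{thick}
Let $p\le d$ or $d=1$, and let $E$ be open and thick at $0$. Let $0\le W\le1$ be a subsolution of \eqref{eq} in a neighbourhood of $(0,t_0)$, with $W=0$ for $x\in E$. Then $W(0,t_0)=0$.
\end{lem}
\begin{proof}
We work in a small cylinder $B_r\times(t_0-r,t_0+r)$ with $r<1$, and put $\psi(t)=(t-t_0)^2/r^2$. If $d=1$, compare $W$ with $L|x-z|^{1/2}+\psi$ in $B_r\setminus\{z\}$, where $L$ is large and $z\in E$, and let $z\to0$.

Let $p\le d$. For each large $j$, choose a compact subset of $E\cap B_{2^{-j}}$ with at least half of its capacity. The union of these sets and $\{0\}$ is a compact set $E_0\subset B_r$ that is thick at $0$. Let $U=B_r\setminus E_0$ and $f=|x|^2/r^2$. Since $p\le d$, there are Lipschitz functions $0\le\chi_j\le1$ with $\chi_j(0)=1$ and $\chi_j\to0$ in $W^{1,p}$.

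By Theorem \ref{ell}, $w_{f+\chi_j}\ge f$, and $w_{f+\chi_j}(x)\to1$ as $x\to0$. Thus the supersolution $\frac2rw_{f+\chi_j}+\psi$, extended by lower limits, dominates $W$ on the parabolic boundary of $U\times(t_0-r,t_0+r)$. Applying Theorem \ref{comp} and letting $j\to\infty$, we find $W\le\frac2rw_f+\psi$ for $x\in U$. Consequently
\[
W(x,t)\le\psi(t)+o(1)\qquad\text{as }x\to0,\ x\ne0,\text{ uniformly in }t.
\]
If $W(0,t_0)>0$, then $W(0,t)-2\psi(t)$ has a positive interior maximum at some $t_1$. By the last estimate, $W-(2\psi+x_1-\Lambda|x|^2)$ has a local maximum at $(0,t_1)$ for every $\Lambda$. For large $\Lambda$ this contradicts the subsolution inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-bdd}]
Comparison with constants shows that the $\ue$ are locally uniformly bounded. By Lemma \ref{relax}, Theorem \ref{comp} and symmetry, it suffices to prove $\ua(x_0,t_0)\le g_0:=g(x_0,t_0)$ for $x_0\in\partial\Omega$ and $t_0>0$. Indeed, then $\ua=\ub$, and this function is the unique solution. Fix $\eta>0$.

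Let $p>d\ge2$, and apply Lemma \ref{point} with $R>\operatorname{diam}\Omega$. Choose $K$, and then $L\ge K(t_0+1)/c_0$, so that
\[
g\le g_0+\eta+L|x-x_0|^b+K(t-t_0)^2
\]
for $x$ near $\overline\Omega$ and $-1\le t\le t_0+1$. For small $\epsilon$, the function $g_0+\eta+Lw(x-x_0)+K(t-t_0)^2$ is a supersolution of the DPP. Hence $\ua(x_0,t_0)\le g_0+\eta+L\delta$. Let $\delta\to0$ and then $\eta\to0$.

In the remaining cases $E=\Rd\setminus\overline\Omega$ is thick at $x_0$. By Lemma \ref{relax}, $(\ua-g_0-\eta)_+$ is a subsolution in a full neighbourhood of $(x_0,t_0)$, and there it vanishes for $x\in E$. Lemma \ref{thick}, applied to a multiple of this function, gives $\ua(x_0,t_0)\le g_0+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-wiener}]
Each $\Omega_j$ has exterior cones, so Theorem \ref{T-bdd} applies to it. Let $u^j$ be the solution in $\Omega_j$, extended by $g$.

For fixed $j$, only finitely many sets of the form $\Omega_j$ lie in $B_j$. The data with $|g|\le j$ and $\Lip(g)\le j$ form a compact set for locally uniform convergence. Both $\ue$ and $u^j$ depend nonexpansively on $g$. Hence there are numbers $\epsilon_j\downarrow0$ such that, for all these sets and data, $|\ue-u^j|\le1/j$ when $t\le j$ and $\epsilon\le\epsilon_j$. Put $j(\epsilon)=j$ for $\epsilon_{j+1}<\epsilon\le\epsilon_j$. By density of Lipschitz data, (iii) amounts to the convergence of $u^j$ to a solution.

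(i)$\Rightarrow$(iii). Let $(x_0,t_0)\in\partial\Omega\times[0,T]$ and $\eta>0$. Let $w_f$ be given by Theorem \ref{ell} with $U=\Omega$ and $f=|x-x_0|^2$. For large $K$ and larger $L$, the function $\eta+Lw_f+K(t-t_0)^2$ is a supersolution that dominates $|g-g(x_0,t_0)|$ in $\Omega\times[0,T]$. It therefore dominates $|u^j-g(x_0,t_0)|$ for all $j$. By compactness, $|u^j-g|\le3\eta$ in a neighbourhood of $\partial\Omega\times[0,T]$ that does not depend on $j$. By comparison, $(u^j)$ is uniformly Cauchy, and its limit solves \eqref{P}.

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). Let $f\in C(\Rd)$ be bounded, and let $u$ solve \eqref{P} with $g=f+(1-t)_+\osc f$. A bounded $p$-subharmonic function $v$ with $\limsup v\le f$ on $\partial\Omega$ is a stationary subsolution, so $v\le u(\cdot,1)$. The upper and lower Perron solutions of $f$ coincide \cite[Chapter 9]{HKM}, and we conclude that their upper limit is at most $f$ on $\partial\Omega$. The same applies to $-f$. Thus $\Omega$ is Wiener regular.
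\end{proof}

\subsection{A regular domain in which the game loses the boundary datum}

Throughout this subsection $2<p<d$. We say that $V$ is \emph{$k$-good at $x$ with step $\rho$} if there is a Lipschitz function $\ph\ge V$ on $B_{\gamma\rho}(x)$ with $\ph(x)=V(x)$ and
\[
M_\rho[\ph](x)-\ph(x)\le-k\rho^2\Lip(\ph).
\]
This property is preserved by adding constants and by multiplying by positive numbers. It is also preserved by passing to $V(\cdot/s)$ with $s\le1$, in which case the step becomes $s\rho$.

The next lemma quantifies the advantage of choosing the step. It gives a supersolution of the linearized mean value inequality that decays \emph{faster} than the fundamental solution.

\begin{lem}\label{gamma}
There is $\delta_+\in(0,1)$ with the following property. If $\delta=\delta_+$ or $\delta\in(-1,0)$, there are $\theta>0$ and a positive smooth function $\Gamma$ on $\Rd\setminus\{0\}$, homogeneous of degree $2-d-\delta$, such that each $x\ne0$ has a step $\rho\in[\theta|x|,|x|/(2\gamma)]$ with
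\[
T_{\rho,e}\Gamma(x)\le0\qquad\text{whenever }|e|\le1\text{ and }|e-e_1|\le\theta .
\]
If $\delta<0$, this inequality holds for every $\rho\le\theta|x|$.
\end{lem}
\begin{proof}
Let $y=(x_1/\sqrt{p-1},x_2,\dots,x_d)$ and $\omega=y/|y|$. Then $\Delta+(p-2)\partial_1^2=\Delta_y$. If $\Delta_y\Gamma<0$ on a closed set of directions, then by Taylor's formula and homogeneity the required inequality holds there for all $\rho\le\theta|x|$, with $\theta$ small. For $\delta<0$ we take $\Gamma=|y|^{2-d-\delta}$, since $\Delta_y\Gamma=\delta(d-2+\delta)|y|^{-d-\delta}<0$.

Let $\Gamma_0=|y|^{2-d}$. The fourth order term of $T_{\rho,e_1}$ is a positive combination of $\partial_1^4$ and $\Delta^2$, and $\Delta^2\Gamma_0=(p-2)^2\partial_1^4\Gamma_0$. Hence, with some $c_1>0$,
\[
T_{\rho,e_1}\Gamma_0=c_1\rho^4\partial_1^4\Gamma_0+O(\rho^6|x|^{-d-4}).
\]
On the line $e_2+\R e_1$, the function $\partial_1^4\Gamma_0$ has integral zero and is not identically zero. So it is negative somewhere. Thus there are a closed spherical cap $\mathcal C$ and $\theta_1\in(0,1/(2\gamma)]$ such that $T_{\rho,e_1}\Gamma_0(x)<0$ for $\omega\in\mathcal C$ and $\rho=\theta_1|x|$.

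Solve $\Delta_{S^{d-1}}f=-d+\chi$ on the sphere, where $\chi$ is smooth, is supported in $\mathcal C$, and has mean $d$. Put $\Gamma=|y|^{2-d-\delta}(1+\delta f(\omega))$. On the closure of the complement of $\mathcal C$,
\[
\Delta_y\Gamma=\delta|y|^{-d-\delta}\big[(d-2+\delta)(1+\delta f)-d\big]<0
\]
for small $\delta>0$. On $\mathcal C$, the strict inequality for the step $\theta_1|x|$ persists when $\delta$ and $|e-e_1|$ are small.
\end{proof}

Let $V_0=5+x_1-x_1^2/16$. In $B_4$ we have $0\le V_0\le8$ and $\nabla V_0=(1-x_1/8)e_1$. Also $T_{\rho,e}V_0\le-\rho^2/8$ for all $e$.

\begin{lem}\label{poles}
Let $\delta$ be as in Lemma \ref{gamma}, and let $0<b<\min\{\frac{d-p}{p-1},d-2+\delta\}$. There are $A,k>0$ such that, for all small $\ell$ and every $\ell$-separated set $Z\subset B_1$, some $V:B_4\to[0,\infty]$ has the following properties. Here $r=(A\ell^{d+\delta})^{1/(d-1+\delta)}$ and $\mathsf d(x)=\min\{\dist(x,Z),\ell\}$.
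\begin{enumerate}[label=\rm(\alph*)]
\item $V=V_0$ where $\dist(x,Z)\ge\ell$, and $V=V_0+Ar^{1+b}|x-z|^{-b}$ in $B_r(z)$ for $z\in Z$.
\item $V$ is $k$-good at each $x\in B_3\setminus Z$ with some step in $[k\mathsf d(x),\mathsf d(x)/\gamma]$. If $\delta<0$, it is $k$-good with every step $\rho\le k\mathsf d(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ in $B_{1/4}$ and is supported in $B_{1/3}$. For small $A$ put
\[
V=V_0+\sum_{z\in Z}\Psi(\cdot-z),\qquad\Psi(x)=\chi(x/\ell)\min\big\{Ar^{1+b}|x|^{-b},\ r^{d-1+\delta}\Gamma(x)\big\}.
\]
Since $b<d-2+\delta$, the second entry can realize the minimum only for $|x|\ge R_Ar$, where $R_A\to\infty$ as $A\to0$. This gives (a). Since $r/\ell\to0$, the second entry does realize the minimum for $|x|\ge\ell/8$ when $\ell$ is small. To prove (b) we use \eqref{sand} in three cases.

Suppose that $\dist(x,Z)\ge\ell/4$. Take $\ph=V$ and any $\rho\le\ell/(8\gamma)$. Outside $B_{\ell/8}$ we have $|\nabla\Psi|+|D^2\Psi|\le CA$. Hence $T_{\rho,e}\ph\le-\rho^2/16$ and $\Lip(\ph)\le2$ if $A$ is small.

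Suppose that $|x-z|<\ell/4$ and that the first entry realizes the minimum. Take $\ph=V_0+Ar^{1+b}|\cdot-z|^{-b}$, which dominates $V$ in $B_{\ell/2}(z)$. For all $|e|\le1$,
\[
(\Delta+(p-2)\partial_e^2)|x|^{-b}\le b\big((p-1)b+p-d\big)|x|^{-b-2}<0 .
\]
So, for $\rho/|x-z|$ small, $T_{\rho,e}\ph(x)\le-c_1\rho^2(1+Ar^{1+b}|x-z|^{-b-2})\le-k\rho^2\Lip(\ph)$.

Suppose that $|x-z|<\ell/4$ and that the second entry realizes the minimum. Take $\ph=V_0+r^{d-1+\delta}\Gamma(\cdot-z)$, with a step given by Lemma \ref{gamma}. In $B_{\gamma\rho}(x)$ we have $|\nabla\ph-\nabla V_0|\le CR_A^{1-d-\delta}$. For small $A$ it follows that $|e^+-e_1|\le\theta$ and $\Lip(\ph)\le2$. Therefore $T_{\rho,e^+}\ph(x)\le-\rho^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-cantor}]
\emph{Step 1: exponents.} For $d-p<\sigma<d-2$ put
\[
\mathcal E(\delta)=(1+b)\frac{d+\delta}{d-1+\delta}-\frac{bd}\sigma .
\]
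In Lemma \ref{poles} we have $\ell^{d/\sigma}=o(r)$, and the height of a pole at distance $\ell^{d/\sigma}$ from its centre is comparable to $\ell^{\mathcal E(\delta)}$. The function $\mathcal E$ is strictly decreasing in $\delta$, and it vanishes for $(\delta,b,\sigma)=(0,\frac{d-p}{p-1},d-p)$. We can thus fix $\delta_-<0$, $b<\frac{d-p}{p-1}$ and $\sigma>d-p$, close to these values, so that
\begin{equation}\label{expo}
\mathcal E(\delta_-)<1,\qquad\mathcal E(\delta_-)+\tfrac\alpha4\,\mathcal E(\delta_+)<0 .
\end{equation}

\emph{Step 2: the set $\K$.} Let $\K_0=\overline B_1$ and $s_0=1$. To obtain $\K_i$, replace each ball $\overline B_{s_{i-1}}(z)$ of $\K_{i-1}$ by the closed balls of radius $s_i=s_{i-1}\lambda_i^{d/\sigma}$ centred at the points of $z+s_{i-1}(\lambda_i\mathbb Z^d\cap B_{1/2})$. For odd $i$, the number $\lambda_i$ will be chosen very small in terms of the earlier ones, and $\lambda_{i+1}=\lambda_i^{\alpha/4}$. The balls of each generation are disjoint. Put $\K=\bigcap\K_i$. The set $\Omega=B_2\setminus\K$ is an increasing union of connected sets, so it is a domain.

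We check that $\Omega$ is Wiener regular. Fix $\sigma'\in(d-p,\sigma)$ and a ball $B$ of generation $i$. Let $\mu$ be the probability measure on $\K\cap B$ that divides mass equally at each generation. A ball of generation $j>i$ carries a fraction at most $C\lambda_j^d\le(s_j/s_{j-1})^{\sigma'}$ of the mass of its parent. Let $s_{j+1}\le t\le s_j$ with $j\geq i$. A ball of radius $t$ meets a bounded number of balls of generation $j$, and it meets a fraction at most $C(\lambda_{j+1}+t/s_j)^d\le C'(t/s_j)^\sigma$ of the children of each. Hence $\mu(B_t(x))\le C(t/s_i)^{\sigma'}$ for all $x$ and $t$.

Since $\sigma'>d-p$, the standard lower bound of capacity by Hausdorff content \cite[Chapter 2]{HKM} gives $\operatorname{cap}_p(\K\cap B)\ge c_1s_i^{d-p}$, with $c_1$ independent of $i$. So, at each point of $\K$, infinitely many terms of the Wiener series are bounded below.

\emph{Step 3: a two-scale barrier.} Fix an odd $i$, and write $\lambda=\lambda_i$ and $s=s_i$. Constants may now depend on $s_{i-1}$, and we let $\lambda\to0$. Let $V^{\rm out}$ be given by Lemma \ref{poles} with $\delta=\delta_-$ and $\ell=s_{i-1}\lambda$, where $Z$ is the set of centres of generation $i$. Let $\widetilde V$ be given by the same lemma with $\delta=\delta_+$ and $\ell=\lambda_{i+1}$, for the set $\lambda_{i+1}\mathbb Z^d\cap B_{1/2}$. We may use the same $k\le1/(4\gamma)$ for both.

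For $z\in Z$ and $x\in B_{3s}(z)$,
\[
V^{\rm out}(x)=V_0(z)+H_1(s/|x-z|)^b+O(s),\qquad H_1\asymp\lambda^{\mathcal E(\delta_-)},
\]
and $s=o(H_1)$ by \eqref{expo}. Fix $c_2>0$ with $8c_2<(4/5)^b-(2/3)^b$, and define in $B_{3s}(z)$
\[
V^{\rm in}(x)=V_0(z)+H_1\Big[(2/3)^b+c_2\widetilde V\Big(\frac{x-z}s\Big)\Big].
\]
For small $\lambda$ we have $V^{\rm in}<V^{\rm out}$ when $\frac34s\le|x-z|\le\frac54s$, and $V^{\rm in}>V^{\rm out}$ when $\frac74s\le|x-z|<3s$. Let $V=V^{\rm in}$ in the balls $B_s(z)$, let $V=\min\{V^{\rm in},V^{\rm out}\}$ in the annuli $s\le|x-z|\le2s$, and let $V=V^{\rm out}$ elsewhere.

Then $V\le V^{\rm in}$ in $B_{3s}(z)$, and $V\le V^{\rm out}$ outside the balls $B_{3s/4}(z)$. Where $V$ is given by $V^{\rm out}$, use the step $ks$. Elsewhere use the rescaled step for $\widetilde V$. This shows that $V$ is $k$-good at every point of $B_3\setminus\K_{i+1}$ with a step $\rho\in[ks_{i+1},s]$. Moreover, by \eqref{expo},
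\[
H:=\inf_{\K_{i+1}}V\ge c_3\lambda^{\mathcal E(\delta_-)+\frac\alpha4\mathcal E(\delta_+)}\to\infty .
\]

\emph{Step 4: comparison.} Choose $\epsilon=\epsilon_i$ so that $m=s$. Since $\rho_m=m$, a step $\rho\in[ks_{i+1},s]$ equals $\rho_c$ for
\[
c=s(s/\rho)^{2/\alpha},\qquad m\le c\le Cs\lambda^{-d/(2\sigma)}\to0 .
\]
For small $\lambda$ we therefore have $c\in I_\epsilon$, $r_c=c\rho^2\le\gamma\rho$ and $\alpha c\le(1-\alpha)k$.

Put $v=\min\{1,V/H\}$. If $x\in B_2$ and $v(x)<1$, then $v$ is $k$-good at $x$ with such a step. Hence
\[
Q_c[v](x)\le\rho^2\Lip(\ph)\big(\alpha c-(1-\alpha)k\big)\le0,
\]
and $\A[v](x)\le v(x)$ by \eqref{Q}. If $v(x)=1$, this inequality is trivial.

Take $g=\min\{t,1\}\min\{1,(2-|x|)_+\}$ for $t\ge0$. Since $v\ge0$, and $v=1$ on $\K$, comparison gives $0\le u_{\epsilon_i}\le v$. In particular $u_{\epsilon_i}\le8/H$ at distance at least $2\lambda_i$ from $\K$. It remains to choose $\lambda_i\le1/i$ so small that all of the above holds and $H\ge i$.
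\end{proof}

\section{The associated game}

Strategies are Borel functions of the history. As usual, $u_I^\epsilon=\sup_{S_I}\inf_{S_{II}}\mathbb E[g]$ and $u_{II}^\epsilon=\inf_{S_{II}}\sup_{S_I}\mathbb E[g]$, where $g$ is evaluated at the final position. We follow the martingale argument of \cite[Section 5]{DFR}.

\begin{proof}[Proof of Theorem \ref{T-game}]
The game lasts at most $J=\lceil t_0/\tau\rceil$ rounds, and the token stays in a bounded set. For each of the finitely many times $t_k=t_0-k\tau$ and each ball with rational centre and radius, choose a maximizing and a minimizing sequence for $\ue(\cdot,t_k)$. Their points form a countable set $Y$, and the extrema of $\ue(\cdot,t_k)$ over any open ball can be computed in $Y$.

Fix $\eta>0$. Each decision of Player I corresponds to a supremum or maximum in the expression $\A[\ue(\cdot,t_{k+1})](x_k)$. Let him realize it up to $\eta$. This can be done in a Borel way, because he selects from a countable set, except for the choice of $c$ when $p>2$, which was treated in Section \ref{props}. The decisions of Player II correspond to the infima and minima, and the random choices to the averages. Player I makes at most two decisions in a round. Hence, whatever Player II does,
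\[
\mathbb E\big[\ue(x_{k+1},t_{k+1})\mid\text{history up to round }k\big]\ge\A[\ue(\cdot,t_{k+1})](x_k)-2\eta=\ue(x_k,t_k)-2\eta
\]
as long as the game has not ended. Summing gives $u_I^\epsilon\ge\ue-2J\eta$. By symmetry $u_{II}^\epsilon\le\ue+2J\eta$. Since $u_I^\epsilon\le u_{II}^\epsilon$, the theorem follows.
\end{proof}

\section{The problem in the whole space}

\subsection{Uniqueness and convergence}

\begin{proof}[Proof of Theorem \ref{T-space}(a)]
We have $|\ue|\le\sup|u_0|$. Lemma \ref{relax} and Theorem \ref{comp}(b) give existence, uniqueness and locally uniform convergence.

Suppose that $|u_{\epsilon_j}-u|(x_j,t_j)\ge\eta>0$, with $\epsilon_j\to0$ and $t_j\le T$. Choose $\epsilon_j'\to0$ with $|u_{\epsilon_j'}-u|(x_j,t_j)\le\eta/2$. Along a subsequence, $u_0(\cdot+x_j)$ converges locally uniformly to a bounded uniformly continuous function. By the same two results, $u_{\epsilon_j}(\cdot+x_j,\cdot)$ and $u_{\epsilon_j'}(\cdot+x_j,\cdot)$ converge locally uniformly to the same limit. This is a contradiction.
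\end{proof}

From now on $p>2$. We write $\mathbf a(q)=|q|^{p-2}I+(p-2)|q|^{p-4}q\otimes q$, so that $\Delta_p\ph=\tr(\mathbf a(\nabla\ph)D^2\ph)$.

\begin{lem}\label{extremal}
Let $u_0\in C(\Rd)$ satisfy \eqref{G} with any $\kappa\ge0$. Then \eqref{P} has solutions $\underline U\le\overline U$ with the following property. On any time interval $[0,T)$, a subsolution of polynomial growth with initial values at most $u_0$ lies below $\overline U$. Likewise, a supersolution of polynomial growth with initial values at least $u_0$ lies above $\underline U$. Moreover, $\overline U$, $\underline U$ and all the $\ue$ satisfy
\begin{equation}\label{apriori}
|u(x,t)-u_0(x)|\le Ce^{Lt}\jp x^\kappa .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{G}, $|u_0(y)-u_0(x)|\le C\jp x^\kappa e^{\jp{y-x}}$. For large $L$, the function $e^{Lt+\jp{y-x}}$ of $(y,t)$ is a supersolution of \eqref{eq}. By \eqref{crude} with $c=1$, it is also a supersolution of the DPP. Comparison with $u_0(x)\pm C\jp x^\kappa e^{Lt+\jp{y-x}}$ gives \eqref{apriori} for $\ue$. Comparison in large balls gives the upper bound in \eqref{apriori} for every subsolution as in the statement.

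Let $U_R$ solve \eqref{P} in $B_R$ with $g=u_0+Ce^{Lt}\jp x^\kappa(|x|-R+1)_+$. It lies above all these subsolutions. By the same barriers it satisfies \eqref{apriori}, with a larger constant that does not depend on $R$. The $U_R$ are locally equicontinuous for $t>0$ by Theorem \ref{lip}. They are equicontinuous at $t=0$ by comparison in $B_1(x_0)$ with
\begin{equation}\label{initial}
u_0(x_0)\pm\big(\eta+K|x-x_0|^n+C_0Kt\big).
\end{equation}
Let $\overline U$ be a subsequential limit as $R\to\infty$. The construction of $\underline U$ is symmetric.
\end{proof}

By \eqref{apriori} and Theorem \ref{lip},
\begin{equation}\label{grad}
|\nabla\overline U|+|\nabla\underline U|\le C_T\jp x^\kappa t^{-1/p'}\qquad\text{for }0<t\le T .
\end{equation}
The main tool for uniqueness is the following growth lemma for the difference of two solutions.

\begin{lem}\label{growth}
Let $1<\theta\le2$ and $\theta<p-1$. There is $C_1=C_1(d,p,\theta)$ with the following property. Let $u,v$ be solutions that are continuous, and $G$-Lipschitz in $x$, on $\overline B_{2r}(x_0)\times[t_1,t_0]$. Assume that $u\le v$ on $\overline B_r(x_0)\times\{t_1\}$, and that $\eta,\mu>0$ satisfy
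\[
\eta\le Gr,\qquad\mu^{p-1}\ge C_1G^{p-\theta}r^{-\theta}\eta^{\theta-1}.
\]
Put $w=u-v-\mu(t-t_1)$. If $w(x_0,t_0)\ge\eta$, then $\max_{\overline B_r(x_0)\times[t_1,t_0]}w\ge w(x_0,t_0)+\eta$.
\end{lem}
\begin{proof}
By homogeneity we may assume $G=1$. Suppose that the conclusion fails. Fix an even $l\ge4$ with $1/(l-1)\le p-1-\theta$, and put
\[
\phi(z)=\frac\eta2\Big|\frac{2z}\eta\Big|^l,\qquad\psi(x)=\frac{2\eta}{r^2}|x-x_0|^2 .
\]
Maximize
\[
\Phi=u(x,t)-v(y,t)-\mu(t-t_1)-\phi(x-y)-\psi(x)
\]
over $\overline B_r(x_0)\times\overline B_{2r}(x_0)\times[t_1,t_0]$. The maximum is at least $w(x_0,t_0)$. Since $|z|-\phi(z)\le\eta/2$, we have $\Phi\le w(x,t)+\eta/2-\psi(x)$. So a maximum point has $t>t_1$ and $|x-x_0|<r$. Comparing with the choice $y=x$ gives $\phi(x-y)\le|x-y|$, and hence $|x-y|\le\eta/2\le r/2$. After subtracting a small multiple of $1/(t_0-t)$ from $\Phi$, we may also assume $t<t_0$.

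Put $q=\nabla\phi(x-y)$, $e=\nabla\psi(x)$ and $\Lambda=\|D^2\phi(x-y)\|$. Then
\[
|q|\le l,\qquad|e|\le4\eta/r\le4,\qquad\Lambda\le C\eta^{-1}|q|^{1-\frac1{l-1}} .
\]
By \cite[Theorem 8.3]{CIL}, there are numbers $a,b$ with $a-b\ge\mu$ and symmetric matrices $X,Y$ such that
\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\Lambda\begin{pmatrix}I&-I\\-I&I\end{pmatrix},\qquad
(a)^{p-1}\le\tr\big(\mathbf a(q+e)(X+D^2\psi)\big),\qquad(b)^{p-1}\ge\tr\big(\mathbf a(q)Y\big).
\]
The matrix $S=\mathbf a^{1/2}$ is smooth outside the origin and homogeneous of degree $(p-2)/2>0$. Distinguishing the cases $|e|\le|q|/2$ and $|e|>|q|/2$, we get
\[
|S(q+e)-S(q)|^2\le C(|q|+|e|)^{p-4}|e|^2\le C(|q|+|e|)^{p-2-\theta}|e|^\theta .
\]
Test the matrix inequality with the columns of $S(q+e)$ and $S(q)$, and use $(a)^{p-1}-(b)^{p-1}\ge2^{2-p}\mu^{p-1}$. This gives
\[
2^{2-p}\mu^{p-1}\le\frac C\eta(|q|+|e|)^{p-1-\theta-\frac1{l-1}}|e|^\theta+\frac{C\eta}{r^2}\le C'\eta^{\theta-1}r^{-\theta},
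\]
which is false if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-space}(b)]
By Lemmas \ref{relax} and \ref{extremal}, $\underline U\le\ub\le\ua\le\overline U$. It therefore suffices to show that $z=\overline U-\underline U\ge0$ vanishes for $t\le T$.

Put $\theta=p\kappa/(1+\kappa)$, so that $\kappa(p-\theta)=\theta$. The hypotheses say precisely that $\theta\le2$ and $\theta<p-1$. Increasing $\kappa$ if necessary, we may assume $\theta>1$.

\emph{Step 1: one dyadic time interval.} Let $R\ge1$. By \eqref{apriori} and \eqref{grad}, there is $\Lambda=C_TR^\kappa$ such that, in $\overline B_{4R}\times(0,T]$, we have $z\le\Lambda$ and both gradients are at most $\Lambda t^{-1/p'}$. We claim that, for $2t\le T$ and $R\le R'<R''\le2R$,
\begin{equation}\label{dyadic}
\max_{\overline B_{R'}}z(\cdot,2t)\le\max_{\overline B_{R''}}z(\cdot,t)+C\Lambda\Big(\frac{t^{1/p'}}{R''-R'}\Big)^\kappa .
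\end{equation}
Let $\tilde z=z-\max_{\overline B_{R''}}z(\cdot,t)$, and suppose that $\tilde z(x_0,t_0)=Z>0$ with $x_0\in\overline B_{R''}$ and $t_0\in[t,2t]$. The numbers
\[
t_1=t,\quad G=\Lambda t^{-1/p'},\quad\eta=Z/2,\quad\mu=Z/(4t),\quad r=C_2t^{1/p'}(\Lambda/Z)^{1/\kappa}
\]
satisfy the inequalities of Lemma \ref{growth} if $C_2=C_2(d,p,\kappa)$ is large. Provided $B_r(x_0)\subset B_{R''}$, we find a point of $\overline B_r(x_0)\times[t,t_0]$ where $\tilde z\ge5Z/4$.

Start from a point of $\overline B_{R'}\times\{2t\}$ and iterate. The procedure must stop, because $\tilde z\le\Lambda$. The radii decrease geometrically, so $R''-R'\le Ct^{1/p'}(\Lambda/Z)^{1/\kappa}$. This is \eqref{dyadic}.

\emph{Step 2: $z$ is bounded.} Apply \eqref{dyadic} on the intervals $[2^{-i}t,2^{1-i}t]$, $i\ge1$, with gaps $R''-R'$ that are proportional to $2^{-i/(2p')}$ and add up to $R$. Since $z$ is continuous and vanishes at time $0$,
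\[
\max_{\overline B_R}z(\cdot,t)\le C\Lambda R^{-\kappa}t^{\kappa/p'}\sum_{i\ge1}2^{-i\kappa/(2p')}\le C_Tt^{\kappa/p'} .
\]
This bound does not depend on $R$.

\emph{Step 3: $z=0$.} Fix $t_1\in(0,T)$ and $\mu>0$, and put $w=z-C_Tt_1^{\kappa/p'}-\mu(t-t_1)$. At any $x_0$, estimate \eqref{grad} allows the choice $r=\jp{x_0}$ and $G=C(t_1,T)r^\kappa$ in Lemma \ref{growth}. Then $G^{p-\theta}r^{-\theta}$ does not depend on $x_0$. Since $\theta>1$, every sufficiently small $\eta$ is allowed at all points at once.

If $w$ were positive somewhere in $\Rd\times[t_1,T]$, repeated use of the lemma with a fixed $\eta$ would make $w$ unbounded, contrary to Step 2. Hence $w\le0$. Let $\mu\to0$ and $t_1\to0$.
\end{proof}

\subsection{Failure of uniqueness and of convergence}

\begin{proof}[Proof of Theorem \ref{T-non}]
All functions in this proof depend only on $(x_1,x_2)$, and $|x|$ denotes the norm of these two variables. The DPP preserves this class, and comparison for the equation is applied in the plane. Let $h=h_N$, $\kappa=\kappa_N$ and $\nu=\kappa(p-2)>2$. Note that $h$ satisfies \eqref{G}.

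\emph{Step 1: the linearized operator.} Let $\mathcal LP=\nabla\cdot(\mathbf a(\nabla h)\nabla P)$. Outside the origin, $\mathcal L\partial_jh=0$. In coordinates in which $\nabla h$ is parallel to $e_1$ at a given point, the equation for $h$ reads $h_{22}=-(p-1)h_{11}$. The chain rule then gives
\[
\mathcal L|\nabla h|^\lambda=\lambda(\lambda+p-2)|\nabla h|^{\lambda+p-4}\big((p-1)h_{11}^2+h_{12}^2\big).
\]
The last factor is positive, because $(h_{11},h_{12})=\pm\nabla|\nabla h|$, and this vector is nonzero by homogeneity. Take $\lambda=(2-\nu)/\kappa\in(2-p,0)$ and $\zeta=|\nabla h|^\lambda$. Then $\zeta$ is positive and homogeneous of degree $2-\nu<0$, while $\mathcal L\zeta$ is homogeneous of degree $0$. Hence
\begin{equation}\label{zeta}
\mathcal L\zeta\le-c_1<0 .
\end{equation}
By Taylor's formula, wherever $|\nabla P|\le|\nabla h|/2$,
\begin{equation}\label{rem}
|\Delta_p(h+P)-\mathcal LP|\le C|x|^{\nu-\kappa}|\nabla P|\big(|D^2P|+|\nabla P|/|x|\big).
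\end{equation}

\emph{Step 2: proof of (a).} For $0\le t\le1$ and small $\delta>0$, put
\[
W=\delta\,t^{1/\alpha}(1-\zeta)_+^3 .
\]
This function vanishes near the origin. By \eqref{zeta}, \eqref{rem} and the convexity of $(1-\zeta)_+^3$ in $\zeta$,
\[
\Delta_p(h+W)\ge(3c_1\delta-C\delta^2)\,t^{1/\alpha}(1-\zeta)_+^2,\qquad(\partial_tW)^{p-1}\le C\delta^{p-1}t^{1/\alpha}(1-\zeta)_+^2 .
\]
Since $p>2$, we can fix $\delta$ so that $h+W$ is a subsolution. Its initial value is $h$, so $\overline U\ge h+W$ by Lemma \ref{extremal}. Thus $\overline U$ differs from the stationary solution $h$.

\emph{Step 3: the exponent in (b).} Regard $N\ge1$ as a real variable in \eqref{kN}. Then $\kappa_N\le N$, $\kappa_N\to\infty$, and $d\log\kappa_N/d\log N\le\frac{2N+2}{2N+1}\le\frac43$. Hence $\kappa_1\le1$ and $\kappa_{N+1}-\kappa_N\le4/3$. The exponent in (b) therefore satisfies
\begin{equation}\label{kappa}
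\kappa<2+\frac2{p-2}=\frac2\alpha .
\end{equation}

\emph{Step 4: the game detects the datum at infinity.} Let $u_0=h+P_0$, where $P_0$ is continuous, $0\le P_0\le\delta$, and $P_0=\delta$ for large $|x|$. We claim that
\begin{equation}\label{detect}
\ub\ge h+W\qquad\text{for }0\le t<1 .
\end{equation}
Let $R$ be large and $A=C_3R^{\kappa+\nu-2}$. By \eqref{apriori}, for a suitable $C_3$ independent of $R$, we have $\ue\ge h+\delta-A\zeta$ when $R/2\le|x|\le R$ and $t\le2$. For $|x|\ge R/2$ we have $A|\nabla\zeta|\le CR^{-1}|\nabla h|$. So $\Delta_p(h-A\zeta)\ge A(c_1-C/R)\ge0$ there, by \eqref{zeta} and \eqref{rem}. Fix such an $R$, with $P_0=\delta$ for $|x|\ge R/2$, and put
\[
\ell=m^{-\alpha/2},\qquad P=m(\ell^2+\ell^\kappa)\,e^{Lt}\jp{x/\ell}^\kappa,\qquad\ph=h+\delta-A\zeta-P .
\]
Here $\rho_c\le m=\epsilon\ell$, and $m(\ell^2+\ell^\kappa)\to0$ by \eqref{kappa}.

We show that $\ph$ is a subsolution of the DPP for $|x|>R$ and $t\le2$. We take $\epsilon$ small depending on $L$, so that the constants below do not depend on $L$. For $|x|\ge R/2$ and $j=2,3$,
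\[
|\nabla\ph|\asymp|x|^\kappa,\qquad|D^j\ph|\le C|x|^{\kappa+1-j},\qquad\Delta_p^N\ph\ge-C\big(|D^2P|+|\nabla P|/|x|\big)\ge-CP/\ell^2 .
\]
The direction of $\nabla\ph$ varies by $O(\rho/|x|)$ in $B_{\gamma\rho}(x)$. Hence \eqref{sand} gives
\[
M_{\rho_c}[\ph]-\ph\ge\rho_c^2\Delta_p^N\ph-C\rho_c^3|x|^{\kappa-2}\ge-C\epsilon^2\big(P+m\ell^2|x|^{\kappa-2}\big)\ge-C'\epsilon^2P .
\]
For the last inequality, distinguish $|x|\le\ell$ and $|x|\ge\ell$.

For $c\ge1$ we have $Q_c[\ph]\ge\epsilon^2|x|^\kappa(c^{1-\alpha}/C-C)$, while $Q_1[\ph]\le C\epsilon^2|x|^\kappa$. So the infimum of $Q_c[\ph]$ may be restricted to $c\le C$. For these $c$ we have $r_c\le C\epsilon^2$, and
\[
Q_c[\ph]-Q_c[-\ph]=\alpha\Big(\sup_{B_{r_c}}\ph+\inf_{B_{r_c}}\ph-2\ph\Big)+2(1-\alpha)\big(M_{\rho_c}[\ph]-\ph\big)\ge-C\epsilon^4|x|^{\kappa-1}-C\epsilon^2P .
\]
Since $\epsilon^2|x|^{\kappa-1}\le m|x|^\kappa\le2P$, formula \eqref{Q} yields $\A[\ph]-\ph\ge-C_4\tau P$. With $L=C_4$ we obtain $\A[\ph(\cdot,t)]\ge\ph(\cdot,t+\tau)$, as required.

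By comparison, $\ue\ge\ph$ for $|x|\ge R$ and $t\le2$. In the limit, $\ub\ge h+\delta-A\zeta\ge h+W-A\zeta$ for $|x|>R$ and $t\le1$. Since $\zeta\to0$ at infinity, comparison in large discs proves \eqref{detect}.

Suppose instead that $P_0=0$ for large $|x|$. Applying \eqref{detect} to $-h$ and $\delta-P_0$, we get $\ua\le h+\delta-W$.

\emph{Step 5: proof of (b).} Fix $(x_0,t_0)$ with $t_0<1$ and $W(x_0,t_0)>3\delta/4$. Let $P_0$ be continuous with values in $[0,\delta]$. By Step 4, for all small $\epsilon$ the number $\ue(x_0,t_0)-h(x_0)$ exceeds $3\delta/4$ if $P_0=\delta$ near infinity, and is less than $\delta/4$ if $P_0=0$ near infinity. For fixed $\epsilon$, this number depends only on the values of $P_0$ in a bounded set.

Start with $P_0=\delta$, and choose $\epsilon_1$ for which the first inequality holds. Modify $P_0$ outside a disc that contains the set of dependence, so that it vanishes near infinity. Then choose $\epsilon_2<\epsilon_1/2$ for which the second inequality holds. Continue alternately, with discs increasing to $\R^2$. The limiting datum $h+P_0$ is continuous and satisfies \eqref{G}. For this datum, $u_{\epsilon_j}(x_0,t_0)-h(x_0)$ is alternately above $3\delta/4$ and below $\delta/4$.
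\end{proof}

\appendix
\section{Viscosity solutions}\label{app}

\begin{defn}
An upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{eq} if $\partial_t\ph\le F(\ph)$ at every local maximum point of $u-\ph$ at which $\ph$ is admissible. A function $v$ is a \emph{supersolution} if $-v$ is a subsolution. A \emph{solution} is both.
\end{defn}

For $p\ge2$ this is the usual notion. For $p<2$ it follows \cite{IS,OS}. For every $p$, if $u$ is a subsolution and $u-K|x-z|^n-\psi(t)$ has a local maximum at $(x_0,t_0)$, then
\begin{equation}\label{radial}
\psi'(t_0)\le C_0K|x_0-z|^{n-p'} .
\end{equation}
With \eqref{radial}, the usual proof of stability under locally uniform limits applies.

The $p$-Laplacian of an admissible function is continuous near the point in question. So weak comparison shows, as in \cite{JLM}, that bounded $p$-subharmonic functions are stationary subsolutions. For the same reason, $Lw_f(x)+\psi(t)$ is a supersolution whenever $L>0$ and $\psi'\ge-L$.

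\begin{thm}\label{comp}
Let $u$ and $-v$ be upper semicontinuous and bounded above on $\overline U\times[0,T]$. Let $u$ be a subsolution and $v$ a supersolution in $U\times(0,T)$. Then $u\le v$ for $t<T$ in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $U$ is bounded and open, and $u\le v$ on the parabolic boundary;
\item $U=\Rd$, and $u(\cdot,0)\le u_0\le v(\cdot,0)$ for a bounded uniformly continuous $u_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that the conclusion fails. For small $\eta>0$ and $\mu\ge0$, the supremum of
\[
u(x,t)-v(y,s)-j|x-y|^n-j(t-s)^2-\frac\eta{T-t}-\mu\jp x
\]
is bounded below by a positive number that does not depend on $j$ or $\mu$. In case (a) we take $\mu=0$. In case (b) we take $\mu>0$, and note that (a) and the barriers \eqref{initial} give $u\le u_0+o(1)$ and $v\ge u_0-o(1)$ uniformly as $t\to0$. In both cases we can fix $j$ so large that the supremum is attained at an interior point $(x,t,y,s)$, with $t$ and $s$ in a compact subset of $(0,T)$ that does not depend on $\mu$. Put $a=2j(t-s)$. We now let $\mu\to0$; in case (a) the error terms below are zero.

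Suppose that $x-y\to0$ along a sequence. Then \eqref{radial}, applied to $-v$, gives $a\ge-o(1)$. The function
\[
(x',t')\mapsto u(x',t')-(j+1)|x'-y|^n-j(t'-s)^2-\frac\eta{T-t'}-(t'-t)^2
\]
has a maximum at distance $o(1)$ from $(x,t)$. So \eqref{radial} also gives $a+\eta/T^2\le o(1)$, a contradiction.

Otherwise $q=jn|x-y|^{n-2}(x-y)$ stays in a compact subset of $\Rd\setminus\{0\}$. Regard $F$ as a function of the gradient and the Hessian. By \cite[Theorem 3.2]{CIL}, there are bounded symmetric matrices $X\le Y$ with
\[
a+\eta/T^2\le F\big(q+O(\mu),X+O(\mu)\big),\qquad a\ge F(q,Y).
\]
This is impossible for small $\mu$, since $F$ is continuous for $q\ne0$ and nondecreasing in the matrix.
\end{proof}

\end{document}
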